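# A short proof of the lattice and braid theorems for affine Weyl groups of rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the biclosed sets of positive roots of an affine Weyl group of rank three form a complete algebraic ortholattice, and that the braid graphs of such a group are connected. We prove all of this by elementary convexity, without classifying biclosed sets and without distinguishing the three types. Together with a recent separation theorem, our argument also proves Dyer's braid graph conjecture for every Coxeter group of rank three.

## 1. Introduction

### The theorem

Let $\Phi_0$ be a root system of type $A_2$, $B_2$ or $G_2$ in a Euclidean plane $V_0$. Put $V=V_0\oplus\mathbb R\delta$ and extend the inner product by $(\delta,V)=0$. The affine root system and its positive roots are
$$\Phi=\Phi_0+\mathbb Z\delta,\qquad \Phi^+=\Phi_0^+\cup(\Phi_0+\mathbb Z_{>0}\delta).$$
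The set $\Pi$ of three simple roots is a basis of $V$. In this basis, $\delta$ and all positive roots have nonnegative integer coordinates.

Write $\operatorname{cone}(A)$ for the set of finite nonnegative combinations of elements of $A$. A set $B\subseteq\Phi^+$ is *closed* if $\Phi^+\cap\operatorname{cone}(x,y)\subseteq B$ for all $x,y\in B$. It is *biclosed* if both $B$ and $B^c=\Phi^+\setminus B$ are closed. Let $\mathscr B$ be the poset of biclosed sets under inclusion.

An *ortholattice* is a bounded lattice with an order-reversing involution that sends each element to a lattice complement. An element of a complete lattice is *compact* if, whenever it lies below the join of a family, it lies below the join of a finite subfamily. The lattice is *algebraic* if every element is a join of compact elements.

A *reflection order* is a total order on $\Phi^+$ in which any root $ax+by$, with $a,b>0$ and $x\ne y$ in $\Phi^+$, lies between $x$ and $y$. For finite $R\subseteq\Phi^+$, the vertices of the *braid graph* $G(R)$ are the restrictions to $R$ of reflection orders. Two vertices are adjacent if they differ by reversing a consecutive block of the form $R\cap H$, where $H$ is a plane spanned by two roots. This is the definition in [W, §6], since the sets $\Phi^+\cap H$ are the positive systems of the maximal dihedral reflection subgroups [Dy1, §3].

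**Theorem** (Wang [W, Theorem 4.11, Corollary 5.3, Theorem 6.6]).

1. *$\mathscr B$ is a complete ortholattice.*
2. *$\mathscr B$ is algebraic.*
3. *$G(R)$ is connected for every finite $R\subseteq\Phi^+$.*

Dyer conjectured (1) and (3) for all Coxeter groups; see [Dy2] and [W, Conjecture 6.1].

### Previous proofs

Wang starts from Dyer's classification of affine biclosed sets and Dyer's theorem on their maximal chains. He classifies the inversion sets of infinite reduced words and the finitely generated biclosed sets. His proof of (1) then requires a long case analysis in each of the three types.

Barkley and Speyer [BS2] proved (1) in all affine types. Their proof rests on a separation property of order ideals in rank three root posets, which they establish directly in types $A_3$ and $\widetilde A_2$ and transfer to the other types by folding.

The shortest earlier route to (1) that I know has two steps. First, the classification of affine biclosed sets in [BS1] shows that in rank three they are *weakly separable*, meaning that
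$$\operatorname{cone}(B)\cap\operatorname{cone}(B^c)=\{0\}.$$
Second, weakly separable sets form a lattice in rank three, by Labbé [L, §2.4].

Barkley, Defant, Hersh, McCammond, McConville and Speyer [B+] recently obtained weak separability, and hence (1), for all Coxeter groups of rank three. Their argument treats the hyperbolic groups and takes the affine cases as known. For (2) and (3) in all three affine types, I know only Wang's proofs.

### What is new

The new contribution is a proof of the whole theorem that uses none of these classifications. It asks only one question about a biclosed set: does it contain two roots whose sum is a multiple of $\delta$? Two short lemmas about this dichotomy give weak separability (§2), and the same dichotomy gives algebraicity (§4). Part (3) follows from weak separability alone, by a compactness argument and one explicit deformation (§5). This also gives the following result, which to my knowledge is new for the hyperbolic groups.

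**Corollary.** *The braid graphs of every Coxeter group of rank three are connected.*

Only the Corollary uses [B+]. The proof of the Theorem uses elementary plane convexity, König's lemma, and two textbook facts.

- **(F1)** If $x,y\in\Phi$ and $(x,y)<0$, then $x+y\in\Phi\cup\mathbb Z\delta$. Indeed, two roots of $\Phi_0$ with negative inner product sum to a root or to zero [Bo, VI.1.3].
- **(F2)** $\Phi_0$ contains at least three pairwise nonparallel roots. Any three such roots satisfy a linear relation with nonzero integer coefficients, because they lie in a lattice of rank two.

Three ingredients have precedents, and each is proved here in the form needed. The shortest-relation argument in Lemma 1 is classical; for affine versions in which imaginary roots are part of the data, see [BKT, Lemma 2.11] and [M]. The convex hull approach to joins in §3 is Labbé's. The deformation in §5 is a planar form of the connectivity of minimal galleries in a finite arrangement, due to Deligne [De] and Salvetti [S].

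## 2. Separation

Call two positive roots $x,y$ an *opposite pair* if $x+y\in\mathbb Z\delta$. In that case $\delta\in\operatorname{cone}(x,y)$, which gives the following observation.

**(O)** A closed set containing an opposite pair $x,y$ contains $x+k\delta$ and $y+k\delta$ for all integers $k\ge0$.

In this section $B$ is biclosed and $C=B^c$.

**Lemma 1.** *If $B$ contains no opposite pair, then $\operatorname{cone}(B)\cap\operatorname{cone}(C\cup\{\delta\})=\{0\}$.*

*Proof.* Put $D=C\cup(-B)\cup\mathbb Z_{>0}\delta$. We claim that if $x,y\in D$ and $(x,y)<0$, then $z=x+y$ lies in $D$.

Such $x$ and $y$ are roots, so $z\in\Phi\cup\mathbb Z\delta$ by (F1). If $x,y\in C$, the claim holds because $C$ is closed. If $x,y\in-B$, it holds because $B$ is closed and has no opposite pair. So let $x\in C$ and $-y\in B$. If $z\notin D$, one of the following occurs, and each is a contradiction.

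- $z\in B$. Then $x=z+(-y)\in B$.
- $-z\in C$. Then $-y=x+(-z)\in C$.
- $z=-k\delta$ with $k\ge0$. For large $n$, the root $n\delta-x$ is positive. It forms an opposite pair with $-y=x+k\delta$, so it lies in $C$. Applying (O) to $x$ and $n\delta-x$ gives $-y\in C$.

This proves the claim.

A nonzero vector in both cones would give a linear relation with positive coefficients among finitely many elements of $D$. These elements have integer coordinates, so the coefficients can be chosen rational, and hence integral. Thus $d_1+\dots+d_m=0$ for some $m\ge1$ and $d_i\in D$, with repetitions allowed. Choose $m$ minimal.

The terms cannot all be positive multiples of $\delta$, so we may assume that $d_1$ is a root. Since $(d_1,d_1)>0$ and $(d_1,\sum_i d_i)=0$, some $j\neq1$ has $(d_1,d_j)<0$. Replacing $d_1$ and $d_j$ by $d_1+d_j\in D$ gives a shorter relation, a contradiction. ∎

**Lemma 2.** *$B$ and $C$ do not both contain an opposite pair.*

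*Proof.* Suppose they do. By (O), there are $\alpha,\beta\in\Phi_0$ such that
$$\pm\alpha+k\delta\in B\quad\text{and}\quad\pm\beta+k\delta\in C\qquad\text{for all large }k.$$
In particular $\beta\ne\pm\alpha$. By (F2), after changing the signs of $\alpha$ and $\beta$ if necessary, we have $b\beta=a\alpha+c\gamma$ for some $\gamma\in\Phi_0$ and positive integers $a,b,c$.

This relation also reads $a(-\alpha)=b(-\beta)+c\gamma$, so the roles of $B$ and $C$ are symmetric. We may therefore assume that the positive root $\gamma+ab\delta$ lies in $B$. For large $k$, the identity
$$b\,\bigl(\beta+a(k+c)\delta\bigr)=a\,(\alpha+bk\delta)+c\,(\gamma+ab\delta)$$
puts a root of $C$ in the cone of two roots of $B$. This is impossible, since $B$ is closed. ∎

By Lemma 2, we can apply Lemma 1 to $B$ or to $C$. Hence every biclosed set is weakly separable.

We now pass to the usual projective picture. Let $E$ be the affine plane through the three simple roots. Rescale each positive root, and also $\delta$, to lie in $E$. This identifies $\Phi^+$ with a subset $P$ of the triangle $T=\operatorname{conv}(\Pi)$ that contains its three vertices. Convex hulls will always be taken in $E$.

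A set $A\subseteq P$ is closed exactly when $P\cap[p,q]\subseteq A$ for all $p,q\in A$. Weak separability becomes
$$\operatorname{conv}(B)\cap\operatorname{conv}(B^c)=\varnothing\qquad\text{for every }B\in\mathscr B.\tag{S}$$

## 3. Proof of (1)

Let $(B_i)$ be any family of biclosed sets. Put $U=\bigcup_i B_i$ and $K=\operatorname{conv}(U)$. We show that
$$\bigvee_i B_i=P\cap K,\qquad\text{that is,}\qquad \bigvee_i B_i=\Phi^+\cap\operatorname{cone}(U).\tag{J}$$
The set $P\cap K$ is closed and contains $U$. By (S), it lies in every biclosed set containing $U$. It remains to show that $P\setminus K$ is closed.

Let $F=\operatorname{conv}(U\cap\Pi)$, which is a face of $T$ (possibly empty or all of $T$). Each nonempty $B_i$ contains a vertex of $T$, since otherwise $\operatorname{conv}(B_i^c)=T$, contrary to (S). Hence
$$Z=F\cup\bigcup_i\operatorname{conv}(B_i)$$
is connected. Its convex hull is $K$.

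Suppose that $p,q\in P\setminus K$ and that $[p,q]$ meets $K$. The line $L$ through $p$ and $q$ meets $Z$; otherwise the connected set $Z$, and therefore $K$, would lie strictly on one side of $L$. The convex set $L\cap K$ meets $[p,q]$ and omits both endpoints, so it lies in the open segment $(p,q)$. Thus $(p,q)$ meets $Z$.

However, $(p,q)$ misses each $\operatorname{conv}(B_i)$ by (S), because $p,q\in B_i^c$. It also misses $F$, because a face of $T$ containing an interior point of $[p,q]$ contains $p$ and $q$. This contradiction proves (J).

All joins exist, so $\mathscr B$ is a complete lattice. The map $B\mapsto B^c$ is an order-reversing involution, and clearly $B\vee B^c=\Phi^+$ and $B\wedge B^c=\varnothing$. ∎

## 4. Proof of (2)

A biclosed set $B$ is compact if $B\subseteq\operatorname{cone}(A)$ for some finite $A\subseteq B$. Indeed, suppose $B\subseteq\bigvee_i B_i$. By (J), the finite set $A$ lies in the cone spanned by finitely many of the $B_i$, and so $B$ lies in their join. In particular, finite biclosed sets are compact.

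The positive roots fall into finitely many strings $\Phi^+\cap(\alpha+\mathbb Z\delta)$, one for each $\alpha\in\Phi_0$. For $A\subseteq\Phi^+$, let $A_{\min}$ consist of the lowest element of $A$ in each string that $A$ meets. Then $A_{\min}$ is finite and $A\subseteq A_{\min}+\mathbb Z_{\ge0}\delta$.

Let $B$ be biclosed and put $C=B^c$. If $B$ contains an opposite pair $x,y$, then $B\subseteq\operatorname{cone}(B_{\min}\cup\{x,y\})$, so $B$ is itself compact.

Otherwise, let $x\in B$. By Lemma 1, the point of $E$ representing $x$ lies outside the polygon $\operatorname{conv}(C_{\min}\cup\{\delta\})$. Hence some linear functional $f$ on $V$ is negative at $x$ and positive on $C_{\min}\cup\{\delta\}$. The set
$$N_x=\{y\in\Phi^+:f(y)<0\}$$
is biclosed and contains $x$. It is finite because $f(\delta)>0$, and it lies in $B$ because $f>0$ on $C$. Therefore $B=\bigvee_{x\in B}N_x$ is a join of compact elements. ∎

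## 5. Proof of (3)

This section uses only (S) and the fact that $P$ is a countable subset of a plane.

Call a total order on a subset of $P$ *monotone* if it lists the points on each line in one of the two directions of that line. Equivalently, a point that lies geometrically between two others also lies between them in the order. Reflection orders are exactly the monotone orders on $P$, and their initial sections are biclosed. An edge of $G(R)$ reverses a consecutive block $R\cap L$, where $L$ is a line containing at least two points of $R$.

**Step 1: reduction to a finite set.** *There is a nonempty finite set $X$, with $R\subseteq X\subseteq P$, such that every monotone order on $X$ restricts to a vertex of $G(R)$.*

Exhaust $P$ by nonempty finite sets $X_1\subseteq X_2\subseteq\cdots$ containing $R$. If an order on $R$ extends to a monotone order on every $X_j$, then König's lemma extends it to a monotone order on $P$, so it is a vertex. Hence each of the finitely many orders on $R$ that are not vertices fails to extend once $j$ is large. Take $X=X_j$ with $j$ large enough for all of them.

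**Step 2: sweeps.** Call $\tau:X\to\mathbb R$ a *sweep* if, for each value $t$ of $\tau$, there is a nonconstant affine function $g$ on $E$ such that
$$\operatorname{sign}g(p)=\operatorname{sign}(\tau(p)-t)\qquad\text{for all }p\in X.$$
Each nonempty level set of a sweep has the form $X\cap L$ for a line $L$. Call an order on $X$ *compatible* with $\tau$ if it lists the level sets by increasing value, each in either direction along its line.

Compatible orders are monotone. To see this, let $p,q,r\in X$ with $q\in(p,r)$, and take the function $g$ for $t=\tau(q)$. Since $g(q)=0$, the numbers $g(p)$ and $g(r)$ have opposite signs or both vanish. In either case $q$ is listed between $p$ and $r$. It follows that the compatible orders are exactly the monotone orders $\prec$ for which $\tau(p)<\tau(q)$ implies $p\prec q$.

By Step 1, compatible orders restrict to vertices of $G(R)$. Any two of them are linked by reversing level sets one at a time. On $R$, each reversal either does nothing or follows an edge. So all these vertices lie in one component of $G(R)$, which we call $c(\tau)$.

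The function $c$ is locally constant on the set of sweeps in $\mathbb R^X$. Indeed, a sweep $\tau'$ sufficiently close to $\tau$ preserves all strict inequalities $\tau(p)<\tau(q)$. Every order compatible with $\tau'$ is then compatible with $\tau$.

The nonconstant affine functions on $E$ restrict to sweeps, and they form a connected space, homeomorphic to $(\mathbb R^2\setminus\{0\})\times\mathbb R$. They therefore all give the same component $c_0$.

**Step 3: every vertex lies in $c_0$.** Let $\prec$ be a reflection order, and list $X$ as $p_1\prec\dots\prec p_n$. By (S), for each $0\le i\le n$ there is an affine function $f_i$ that is negative on $p_1,\dots,p_i$ and positive on the rest of $X$. These are open conditions, so we may perturb the $f_i$ to make the linear parts of any two consecutive ones linearly independent.

Define $f_t$ for real $t\in[0,n]$ by linear interpolation between consecutive integers. Then every $f_t$ is nonconstant. The function $t\mapsto f_t(p_i)$ has a unique zero $\tau(p_i)$, which lies in $(i-1,i)$, and
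$$\operatorname{sign}f_t(p)=\operatorname{sign}(\tau(p)-t)\qquad(p\in X,\ 0\le t\le n).\tag{$*$}$$
So $\tau$ is a sweep, and the order $\prec$ on $X$ is compatible with it.

We now straighten $\tau$ by replacing the motion of the line $f_t=0$ before time $s$ with a parallel translation. For $0\le s\le n$, put
$$\tau_s(p)=\begin{cases}\tau(p)&\text{if }\tau(p)\ge s,\\ s+f_s(p)&\text{if }\tau(p)\le s.\end{cases}$$
The two formulas agree when $\tau(p)=s$, so $\tau_s$ depends continuously on $s$. By $(*)$, we have $\tau_s(p)<s$ exactly when $\tau(p)<s$. To check that $\tau_s$ is a sweep, let $t$ be one of its values.

- If $t\ge s$, then $t$ is a value of $\tau$, and we take $g=f_t$. The numbers $g(p)$ and $\tau_s(p)-t$ have the same sign when $\tau(p)\ge s$, by $(*)$. Otherwise both are negative.
- If $t<s$, we take $g=s+f_s-t$. The numbers $g(p)$ and $\tau_s(p)-t$ are equal when $\tau(p)<s$. Otherwise both are positive.

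Thus $s\mapsto\tau_s$ is a path of sweeps from $\tau_0=\tau$ to the nonconstant affine function $\tau_n=n+f_n$. By Step 2, $c(\tau)=c_0$. Hence the restriction of $\prec$ to $R$ lies in $c_0$, and $G(R)$ is connected. ∎

**Proof of the Corollary.** For any Coxeter system of rank three, the positive roots of the standard geometric representation rescale to a countable subset $P$ of a triangle. By [B+, Theorem 1.1], every biclosed set of positive roots of such a system is weakly separable. So (S) holds, and Steps 1–3 apply unchanged. ∎
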